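\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{mathtools,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmintroduction}{Theorem}
\newtheorem{corintroduction}[thmintroduction]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\HH}{\mathrm H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
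\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}

\title[Uniform nonvanishing of cohomology]{Uniform nonvanishing of cohomology for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the integral cohomology of every nontrivial finite group $G$
is nonzero in a set of degrees of lower density at least $3/32$, and that it
cannot vanish in $2\lfloor\log_2|G|\rfloor$ consecutive positive degrees.
These statements come from a divisibility theorem for the orders of the even
cohomology groups, which holds at every prime divisor of $|G|$ and needs no
further hypothesis. We obtain bounds of the same kind for the selfextensions
of all nonprojective simple modules of $p$-solvable groups, and for the
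cohomology of all residually finite groups with torsion.
\end{abstract}
\maketitle

\section*{Introduction}

How often can the cohomology of a finite group vanish? The groups
$\HH^n(G,\Z)$ are finite for $n>0$, and Swan \cite{Swa1} showed that
each prime $p$ dividing $|G|$ divides the orders of infinitely many of them.
The methods of Venkov \cite{Ven} and Evens \cite{Eve} make this effective.
If a Sylow $p$-subgroup has order $p^a$, then the Chern class of the regular
representation in degree $2(p-1)p^{a-1}$ restricts nontrivially to every
subgroup of order $p$, and so do its powers. This guarantees nonvanishing
only in a proportion of the degrees that decays exponentially in $a$, and it
allows gaps of exponential length. We know of no essentially better published
bound that applies to all finite groups. Gaps in cohomology with arbitrary
coefficients were studied by Benson, Carlson and Robinson \cite{BCR}.

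Cruz and Marczinzik \cite{CM} recently proved that $|G/G'|$ divides
$|\HH^{2m}(G,\Z)|$ for all $m\geq1$, and deduced a conjecture of Erdmann,
Kl\'asz and Marczinzik \cite{EKM}. Thus a group that is not perfect has
nonzero cohomology in every even degree. Their theorem gives no information
about perfect groups, and for these vanishing does occur. The cohomology of
$\mathrm{SL}_2(5)$ is zero in every degree not divisible by $4$, and Milgram
\cite{Mil} found that $\HH_i(M_{23},\Z)=0$ for $1\leq i\leq4$.

Our first result limits the vanishing for all finite groups at once. The
\emph{lower density} of a set $D$ of positive integers is
$\liminf_n|D\cap[1,n]|/n$.

\begin{thmintroduction}\label{thm:uniform}
Let $G$ be a nontrivial finite group.
\begin{enumerate}
\item The set of degrees $n$ with $\HH^n(G,\Z)\neq0$ has lower density at
least $3/32$.
\item Any $2\lfloor\log_2|G|\rfloor$ consecutive positive degrees include a
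degree $n$ with $\HH^n(G,\Z)\neq0$.
\end{enumerate}
\end{thmintroduction}

The point of (1) is that the constant does not depend on $G$. We do not
determine its best value, which is at most $1/4$ because of
$\mathrm{SL}_2(5)$.

Theorem~\ref{thm:uniform} follows from a result at a single prime. Write
$v_p$ for the $p$-adic valuation. Given a subgroup $C\leq G$ of prime order
$p$, put
\[
 w=|N_G(C):C_G(C)|,\qquad \nu=v_p(|C_G(C)|).
\]
Then $w$ divides $p-1$, and $1\leq\nu\leq v_p(|G|)$. For $j\geq1$, put
\[
 \mu(j)=v_p\bigl((p+1)^j-1\bigr)=
 \begin{cases}
 2+v_2(j),&\text{if $p=2$ and $j$ is even},\\
 1+v_p(j),&\text{otherwise}.
 \end{cases}
\]
A \emph{window of length $L$} is a set of the form
$\{r+i(p-1):0\leq i<L\}$, where $r$ is a positive multiple of $w$.

\begin{thmintroduction}\label{thm:main}
Let $C$ be a subgroup of prime order $p$ of a finite group $G$, and let
$p^{e_j}$ be the $p$-part of the exponent of $\HH^{2j}(G,\Z)$. For every
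window $W$ of length $L\geq\nu$,
\[
 \sum_{j\in W}\min\{e_j,\mu(j)\}\ \geq\ L-\nu+1,
 \qquad\text{and hence}\qquad
 p^{L-\nu+1}\ \Bigm|\ \prod_{j\in W}|\HH^{2j}(G,\Z)|.
\]
Moreover, the following hold for the $p$-torsion in $\HH^*(G,\Z)$.
\begin{enumerate}
\item It occurs in at least one of any $\nu$ consecutive positive multiples
of $2(p-1)$.
\item If $p$ is odd, it occurs in all but at most
$\frac{n}{p-1}+\frac{(\nu-1)(p-1)}{w}$ of the degrees $2w,4w,\ldots,2nw$.
\item If $p=2$, it occurs in at least $\frac{3n}{16}-\frac{\nu-1}{4}$ of the
degrees $2,4,\ldots,2n$.
\end{enumerate}
\end{thmintroduction}

The number $\nu$ in (1) is best possible whenever $\nu\leq2p-2$, and in
general it is best possible up to the factor $(2p-3)/(2p-2)$ and rounding;
see Example~\ref{ex:affine}. If the Sylow $p$-subgroups are cyclic and $p$ is
odd, then $p$-torsion occurs exactly in the positive multiples of $2w$
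\cite{Swa2}. So the density given by (2) is best possible up to the factor
$(p-2)/(p-1)$. Part (1) also shows that groups with little homology in low
degrees are large: if $\HH_i(G,\Z)=0$ for $1\leq i\leq n$, then every element
$u$ of prime order $p$ satisfies
\[
 v_p(|C_G(u)|)\geq\frac{n+2}{2p-2}.
\]

The proof uses Atiyah's filtration of the representation ring \cite{Ati},
whose graded pieces are subquotients of the even cohomology groups. We follow
the multiples $\xi,p\xi,p^2\xi,\ldots$ of one virtual character $\xi$ induced
from $C$. Induction bounds their filtrations from below, restriction bounds
them from above, and the difference between the two bounds stays constant.
The Adams operations then prevent too many of these multiples from lying in
the same graded piece. This last device goes back to Adams' work on the
$J$-homomorphism \cite{Ada2}, and the numbers $\mu(j)$ also bound the orders
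of Chern classes in the work of Eckmann and Mislin \cite{EM}.

We next consider selfextensions. Put
\[
 c_2=\frac3{32},\qquad c_p=\frac{p-2}{2(p-1)^2}\quad\text{for odd $p$}.
\]

\begin{corintroduction}\label{cor:modules}
Let $K$ be a field of characteristic $p$, let $G$ be a finite group with
Sylow $p$-subgroups of order $p^a$, and let $U$ be a nonprojective
finite-dimensional $KG$-module. Assume one of the following.
\begin{enumerate}
\item $U$ is indecomposable and has a source of dimension prime to $p$.
\item $G$ is $p$-solvable and $U$ is simple.
\end{enumerate}
Then the set of degrees $n$ with $\Ext^n_{KG}(U,U)\neq0$ has lower density at
least $2c_p$, and it meets every set of $2(p-1)a$ consecutive positive degrees.
\end{corintroduction}

Conjecture~S of \cite{EKM} predicts that a simple module $U$ with
$\Ext^1_{KG}(U,U)\neq0$ has selfextensions in all degrees.
Corollary~\ref{cor:modules} does not decide this. It gives a weaker
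conclusion for $p$-solvable groups, with no assumption on $\Ext^1$. Some
hypothesis on $U$ is necessary: Example~\ref{ex:sparse} shows that for
$p\geq5$ the density can be arbitrarily small for general modules.

Finally, the argument applies to infinite groups, without any finiteness
condition on their cohomology.

\begin{corintroduction}\label{cor:infinite}
Let $\Gamma$ be a group with an element of prime order $p$ that survives in
some finite quotient. Then the set of degrees $n$ with
$\HH^n(\Gamma,\Fp)\neq0$ has bounded gaps and lower density at least $c_p$.
In particular, this holds for every residually finite group with $p$-torsion.
\end{corintroduction}

Section~1 collects the tools, and Section~2 contains the proofs and the
examples. We refer to \cite{Bro} for group cohomology and to \cite{Ben,The}
for vertices and sources.

\section{Preliminaries}

Modules are left modules. We fix a prime $p$ and write $\Zp$ for the $p$-adic
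integers. For an integer $k$ prime to $p$, let $\omega(k)\in\Zp$ be the
$(p-1)$-th root of unity congruent to $k$ modulo $p$.

For a CW complex $Y$, let $\cK(Y)$ be its $p$-complete complex $K$-theory in
degree zero. This is a $\Zp$-module, equal to $\Zp\otimes K^0(Y)$ when $Y$ is
finite. Let $F_j\cK(Y)$ be the kernel of restriction to the
$(2j-1)$-skeleton. We recall the standard properties of this filtration; see
\cite{Ati} for the spectral sequence, \cite{Ada1} for the operations
$\psi^k$, and \cite[Chapter~4]{Ada3} for the transfer.

\begin{lemma}\label{lem:skeletal}
Let $Y$ be a CW complex.
\begin{enumerate}
\item The filtration is preserved by pullback along continuous maps and by
transfer along finite coverings.
\item The group $F_j\cK(Y)/F_{j+1}\cK(Y)$ is a subquotient of
$\HH^{2j}(Y,\Zp)$, compatibly with pullback and transfer.
\item For $k$ prime to $p$, the Adams operation $\psi^k$ preserves the
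filtration and acts on $F_j\cK(Y)/F_{j+1}\cK(Y)$ as multiplication by $k^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduced theory vanishes on a wedge of odd-dimensional spheres, so
$F_{j+1}\cK(Y)$ is also the kernel of restriction to the $2j$-skeleton.
Parts (1) and (2) now express the naturality of the Atiyah--Hirzebruch
spectral sequence for stable maps, since the transfer is induced by a stable
map. If $z\in F_j\cK(Y)$, then its restriction to the $2j$-skeleton comes
from a wedge of $2j$-spheres, on which $\psi^k$ acts as $k^j$. Hence
$\psi^kz-k^jz$ vanishes on the $2j$-skeleton, which gives (3).
\end{proof}

From now on $G$ is a finite group.

\begin{definition}\label{def:V}
For a finite $G$-set $X$, let $V(X)=\Zp\otimes K_G(X)$, where $K_G(X)$ is the
Grothendieck group of $G$-equivariant complex vector bundles on $X$. Let
$V_j(X)$ be the preimage of $F_j\cK(EG\times_GX)$ under the natural map
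\[
 V(X)\longrightarrow\cK(EG\times_GX).
\]
\end{definition}

Thus $V(G/H)=\Zp\otimes R(H)$, where $R(H)$ is the complex representation
ring. A $G$-map $f:X\to X'$ gives a pullback $f^*$ and a map $f_!$ that takes
direct sums over the fibres of $f$. These generalise restriction and
induction. Under the map in Definition~\ref{def:V} they correspond to
pullback and transfer \cite{Ati,Ada3}, so they preserve the filtration.

Write $\Zp^X$ for the permutation lattice of functions $X\to\Zp$. By
Shapiro's lemma and Lemma~\ref{lem:skeletal}, the group $V_j(X)/V_{j+1}(X)$
is a subquotient of
\[
 \HH^{2j}(EG\times_GX,\Zp)=\HH^{2j}(G,\Zp^X).
\]
On these cohomology groups, $f^*$ is induced by composing functions with $f$,
and $f_!$ is induced by summing functions over the fibres of $f$.

If $k$ is prime to $|G|$, then $\psi^k$ commutes with $f^*$ and $f_!$.
Indeed, an equivariant bundle is determined by the traces of the elements
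$g\in G$ on the fibres over the points that they fix. The operation $\psi^k$
replaces $g$ by $g^k$, and these two elements have the same fixed points.

Let $C=\langle u\rangle$ be a subgroup of order $p$. Let $\zeta$ be a
primitive $p$-th root of unity, and put $\cO=\Zp[\zeta]$. This is a discrete
valuation ring with maximal ideal $\fp=(\zeta-1)$, and $p\cO=\fp^{p-1}$. For
$k$ prime to $p$, let $\sigma_k$ be its automorphism with
$\sigma_k(\zeta)=\zeta^k$. Evaluating characters at $u$ gives a ring
homomorphism $V(G/C)\to\cO$, written $\eta\mapsto\eta(u)$, and
\[
 (\psi^k\eta)(u)=\eta(u^k)=\sigma_k(\eta(u)).
\]
The first assertion below is Atiyah's computation for cyclic groups
\cite[\S8]{Ati}.

\begin{lemma}\label{lem:cyclic}
For $j\geq1$, evaluation at $u$ maps $V_j(G/C)$ bijectively onto $\fp^j$.
Furthermore, $\fp$ has a generator $\varpi$ with
$\sigma_k(\varpi)=\omega(k)\varpi$ for all $k$ prime to $p$.
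\end{lemma}

\begin{proof}
Let $\lambda$ be the linear character with $\lambda(u)=\zeta$. Then
$V(G/C)=\Zp[\lambda]/(\lambda^p-1)$. Evaluation maps the augmentation ideal
$I=(\lambda-1)$ bijectively onto $\fp$, and it maps $I^j$ onto $\fp^j$.
The ring $\HH^*(C,\Z)$ is generated by the first Chern class of $\lambda$, so
the spectral sequence degenerates. The element $(\lambda-1)^j$ lies in
$V_j(G/C)$ and represents a generator of $\HH^{2j}(C,\Z)\cong\Z/p$. Hence
$I^j\subseteq V_j(G/C)$, and both have index $p^{j-1}$ in $I=V_1(G/C)$. They
are therefore equal.

For the second assertion, take
$\varpi=\sum_{l=1}^{p-1}\omega(l)^{-1}(\zeta^l-1)$. It has the required
eigenvalues and is congruent to $(p-1)(\zeta-1)$ modulo $\fp^2$.
\end{proof}

To treat modules we need Scott lattices. Let $X=G/Q$ for a subgroup $Q$. The
fixed points of $\Zp^X$ are the multiples of the constant function $\one$.
So in a decomposition of $\Zp^X$ into indecomposable lattices, exactly one
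summand $S$ has nonzero fixed points, and $\one\in S$. We call $S$ the
\emph{Scott summand}. The following observation is due to Benson and Carlson
\cite{BC}; we include a proof.

\begin{lemma}\label{lem:scott}
Let $K$ be a field of characteristic $p$, and let $U$ be an indecomposable
$KG$-module with vertex $Q$ and a source of dimension $d$ prime to $p$. Then
$K\otimes_{\Zp}S$ is isomorphic to a direct summand of $\End_K(U)$.
\end{lemma}

\begin{proof}
The local ring $\End_G(S)$ acts on $\one$ by scalars, so its residue field is
$\Fp$. Endomorphism rings of summands of permutation lattices commute with
extension of scalars. Hence $K\otimes S$ has a local endomorphism ring.

By Higman's criterion, there is $\phi\in\End_{KQ}(U)$ with
$\sum_{gQ}g\phi g^{-1}=\id_U$. Let $\epsilon\in\End_{KQ}(U)$ be a projection
onto a source. Define $KG$-linear maps $\alpha:K^X\to\End_K(U)$ and
$\beta:\End_K(U)\to K^X$ by
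\[
 \alpha(f)=\sum_{gQ}f(gQ)\,g\phi g^{-1},\qquad
 \beta(h)(gQ)=\tr(g\epsilon g^{-1}h).
\]
Then $\beta\alpha(\one)=d\one$. Composing $\beta\alpha$ with the inclusion of
$K\otimes S$ and the projection onto it gives an endomorphism of $K\otimes S$
that is not nilpotent. It is therefore invertible, and it factors through
$\End_K(U)$.
\end{proof}

We finish with the elementary estimates that turn an inequality over windows
into statements about gaps and densities. Fix a divisor $w$ of $p-1$ and an
integer $\nu\geq1$.

\begin{definition}\label{def:large}
A set $\cJ$ of positive integers is \emph{large} if
\[
 \sum_{j\in\cJ\cap W}\mu(j)\geq L-\nu+1
\]
for every window $W$ of every length $L$. The condition is automatic when
$L<\nu$.
\end{definition}

\begin{lemma}\label{lem:large}
Let $\cJ$ be a large set.
\begin{enumerate}
\item $\cJ$ contains one of any $\nu$ consecutive positive multiples of $p-1$.
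\item If $p$ is odd, then $\cJ$ contains all but at most
$\frac n{p-1}+\frac{(\nu-1)(p-1)}w$ of the numbers $w,2w,\ldots,nw$.
\item If $p=2$, then $\cJ$ contains at least $\frac{3n}{16}-\frac{\nu-1}4$ of
the numbers $1,\ldots,n$.
\end{enumerate}
In particular, $\{2j:j\in\cJ\}$ has lower density at least
$\frac{p-2}{2w(p-1)}\geq c_p$ if $p$ is odd, and at least $c_2$ if $p=2$.
\end{lemma}

\begin{proof}
Part (1) is the case $L=\nu$ of the definition. For the other parts, let $N$
be the number of elements of $\cJ$ among $w,2w,\ldots,nw$. Sorting these $n$
numbers by their residues modulo $p-1$ divides them into at most $(p-1)/w$
windows. Adding the inequalities for these windows gives
\begin{equation}\label{eq:sum}
 \sum_{\substack{1\leq i\leq n\\ iw\in\cJ}}\mu(iw)
 \ \geq\ n-\frac{(\nu-1)(p-1)}w .
\end{equation}
If $p$ is odd, then $\mu(iw)=1+v_p(i)$. The left side of \eqref{eq:sum} is
thus at most $N+v_p(n!)\leq N+n/(p-1)$, which proves (2). If $p=2$, then
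$w=1$ and $\mu(i)\leq4+\max\{v_2(i)-2,0\}$. The left side is now at most
\[
 4N+\sum_{s\geq3}\lfloor n/2^s\rfloor\leq4N+n/4,
\]
which proves (3). The densities follow by letting $n$ tend to infinity.
\end{proof}

\section{Proofs of the theorems and their corollaries}

Throughout, $C=\langle u\rangle$ is a subgroup of order $p$ of $G$, and $w$
and $\nu$ are as in the introduction. We first isolate the counting argument.

By a \emph{filtered $\psi$-module} we mean a $\Zp$-module $M$ with submodules
$M=M_0\supseteq M_1\supseteq\cdots$ and endomorphisms $\psi^k$, for the
positive integers $k$ prime to $|G|$, which preserve the filtration and act
on $M_j/M_{j+1}$ as $k^j$. Each $V(X)$ is an example, by
Lemma~\ref{lem:skeletal}.

\begin{definition}\label{def:type}
Let $r\geq1$. An element $\xi$ of a filtered $\psi$-module $M$ has
\emph{type $r$} if the following hold for all $k$ prime to $|G|$ and all
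$i\geq0$:
\begin{enumerate}
\item[(a)] $\psi^k\xi=\omega(k)^r\xi$;
\item[(b)] $p^i\xi\in M_{r+i(p-1)}$;
\item[(c)] $p^i\xi\notin M_{r+(i+\nu-1)(p-1)+1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
Suppose that $M$ contains an element of type $r$. Let $L\geq\nu$ and
$W=\{r+i(p-1):0\leq i<L\}$. Then there are integers $s_j$ with
$0\leq s_j\leq\mu(j)$, for $j\in W$, such that $M_j/M_{j+1}$ has an element
of order $p^{s_j}$ and
\[
 \sum_{j\in W}s_j=L-\nu+1.
\]
\end{lemma}

\begin{proof}
Let $\xi$ have type $r$. For $0\leq i\leq L-\nu$, let $j(i)$ be the largest
integer $j$ with $p^i\xi\in M_j$. By (b) and (c),
\begin{equation}\label{eq:squeeze}
 r\leq r+i(p-1)\leq j(i)\leq r+(i+\nu-1)(p-1)\leq r+(L-1)(p-1).
\end{equation}
Put $j=j(i)$, and let $\xi_i\neq0$ be the class of $p^i\xi$ in $M_j/M_{j+1}$.
By (a), it satisfies
\[
 \bigl(k^j-\omega(k)^r\bigr)\xi_i=0
\]
for every $k$ prime to $|G|$. By the Chinese remainder theorem, we may choose
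such a $k$ in any invertible residue class modulo $p^3$.

Choose first a primitive root $k$ modulo $p$. Since $k^j-\omega(k)^r$ is not
a unit of $\Zp$, we get $j\equiv r\pmod{p-1}$. Together with
\eqref{eq:squeeze}, this shows that $j\in W$. Choose next
$k\equiv p+1\pmod{p^3}$. Then $\omega(k)=1$ and $v_p(k^j-1)=\mu(j)$, so
$p^{\mu(j)}\xi_i=0$.

For $j\in W$, let $s_j$ be the number of indices $i$ with $j(i)=j$. These
numbers have sum $L-\nu+1$. Suppose that $s_j>0$. The function $i\mapsto j(i)$
is nondecreasing, so the indices in question are consecutive. If $i$ is the
least of them, then $p^{s_j-1}\xi_i=\xi_{i+s_j-1}\neq0$. Hence
$s_j\leq\mu(j)$, and a multiple of $\xi_i$ has order $p^{s_j}$.
\end{proof}

We now construct the elements to which Lemma~\ref{lem:count} will be applied.

\begin{proposition}\label{prop:element}
Let $r$ be a positive multiple of $w$. Then $V(G/G)=\Zp\otimes R(G)$ contains
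an element $\xi$ of type $r$ whose value $\xi(u)$ generates the ideal
$\fp^{r+(\nu-1)(p-1)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cyclic}, there is a unique $\eta\in V_r(G/C)$ with
$\eta(u)=\varpi^r$. Since evaluation at $u$ is injective on $V_1(G/C)$ and
$p\cO=\fp^{p-1}$, the same lemma gives
\[
 \psi^k\eta=\omega(k)^r\eta,\qquad p^i\eta\in V_{r+i(p-1)}(G/C).
\]
Put $\xi=\Ind_C^G\eta$. Induction preserves the filtration and commutes with
$\psi^k$ for $k$ prime to $|G|$. Hence $\xi$ satisfies (a) and (b).

If $g\in N_G(C)$, then $gug^{-1}=u^k$ with $k^w\equiv1\pmod p$. As $w$
divides $r$, it follows that $\eta(gug^{-1})=\omega(k)^r\varpi^r=\varpi^r$.
The formula for an induced character therefore gives
\[
 \xi(u)=\frac1p\sum_{g\in N_G(C)}\eta(gug^{-1})
       =\frac{|N_G(C)|}{p}\,\varpi^r .
\]
Since $w$ is prime to $p$, we have $v_p(|N_G(C)|)=\nu$. Thus $\xi(u)$
generates $\fp^{r+(\nu-1)(p-1)}$.

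Finally, suppose that $p^i\xi\in V_j(G/G)$ with $j\geq1$. Its restriction to
$C$ lies in $V_j(G/C)$, so $p^i\xi(u)\in\fp^j$. This forces
$j\leq r+(i+\nu-1)(p-1)$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be a window of length $L\geq\nu$ with least element $r$. Apply
Lemma~\ref{lem:count} to the element of Proposition~\ref{prop:element}. For
$j\geq1$, the group $V_j(G/G)/V_{j+1}(G/G)$ is a subquotient of
$\HH^{2j}(G,\Zp)$, which is the $p$-primary part of $\HH^{2j}(G,\Z)$. Hence
$s_j\leq e_j$. As also $s_j\leq\mu(j)$, we obtain
\[
 \sum_{j\in W}\min\{e_j,\mu(j)\}\geq\sum_{j\in W}s_j=L-\nu+1.
\]
The divisibility follows because $p^{e_j}$ divides $|\HH^{2j}(G,\Z)|$. The
inequality also shows that $\{j:e_j>0\}$ is large, so (1)--(3) follow from
Lemma~\ref{lem:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Suppose first that $|G|$ is even, and apply Theorem~\ref{thm:main} with
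$p=2$. Its third part gives (1). Since $\nu\leq\lfloor\log_2|G|\rfloor$, its
first part gives (2).

Suppose now that $|G|$ is odd, and let $p$ be its least prime divisor. Then
$w$ divides both $p-1$ and $|G|$, so $w=1$. By Theorem~\ref{thm:main}(2), the
lower density is at least $(p-2)/(2p-2)\geq1/4$, which proves (1). For (2),
the odd order theorem \cite{FT} gives $G'\neq G$. By \cite[Theorem~1]{CM},
the order of $G/G'$ divides $|\HH^{2m}(G,\Z)|$ for all $m\geq1$. So any two
consecutive positive degrees include a degree with nonzero cohomology.
\end{proof}

For the first corollary we repeat the argument inside a Scott summand.

\begin{proposition}\label{prop:scott}
Let $C\leq Q\leq G$, let $X=G/Q$, and let $S$ be the Scott summand of
$\Zp^X$. Then the set $\{j\geq1:\HH^{2j}(G,S)\neq0\}$ is large.
\end{proposition}

\begin{proof}
Choose a $G$-linear projection of $\Zp^X$ onto $S$, and write it as
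\[
 (tf)(x)=\sum_{x'\in X}t(x,x')f(x').
\]
The function $t(x,x')$ is constant on each $G$-orbit $Z\subseteq X\times X$;
call its value $t_Z$. Since $\one\in S$, every row sum of this matrix is $1$.
With $\pr_1,\pr_2:Z\to X$ the two projections, define
\[
 T=\sum_Zt_Z\,(\pr_1)_!\pr_2^*\ :\ V(X)\longrightarrow V(X).
\]
This operator preserves the filtration and commutes with the operations
$\psi^k$. Its action on $V_j(X)/V_{j+1}(X)$ is induced by the idempotent
action of $t$ on $\HH^{2j}(G,\Zp^X)$. It is therefore idempotent on this
graded piece, and its image there is a subquotient of $\HH^{2j}(G,S)$.

The $\Zp$-module $V(X)$ is finitely generated, so the $p$-adic limit
$E=\lim_nT^{n!}$ exists and is idempotent. It preserves the filtration,
commutes with the $\psi^k$, and agrees with $T$ on each graded piece. Hence
$M=EV(X)$, with $M_j=M\cap V_j(X)$, is a filtered $\psi$-module for which
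$M_j/M_{j+1}$ is a subquotient of $\HH^{2j}(G,S)$. By Lemma~\ref{lem:count},
it suffices to find an element of type $r$ in $M$ for every positive multiple
$r$ of $w$.

Let $\xi$ be as in Proposition~\ref{prop:element}, and let $z\in V(X)$ be its
pullback along $X\to G/G$. Then $Ez$ inherits (a) and (b) from $\xi$. To
check (c), note that the fixed point set $X^C$ is nonempty. For $x\in X^C$,
let $\chi_x:V(X)\to\cO$ be the trace of $u$ on the fibre over $x$. Pulling
back along the map $G/C\to X$ that sends $C$ to $x$, and using
Lemma~\ref{lem:cyclic}, we obtain
\begin{equation}\label{eq:fibre}
 \chi_x(V_j(X))\subseteq\fp^j\qquad(j\geq1).
\end{equation}
In a direct sum whose summands are permuted by $u$, only the fixed summands
contribute to the trace. Thus, for $y\in V(X)$,
\[
 \chi_x(Ty)=\sum_{x'\in X^C}t(x,x')\,\chi_{x'}(y).
\]
The function $t(x,-)$ is constant on $C$-orbits, and the orbits outside $X^C$
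have size $p$. So $\sum_{x'\in X^C}t(x,x')\equiv1\pmod p$. Since
$\chi_x(z)=\xi(u)$ for all $x\in X^C$, induction on $n$ gives
\[
 \chi_x(T^nz)\in\xi(u)(1+p\Zp)\qquad(n\geq0,\ x\in X^C).
\]
Passing to the limit shows that $\chi_x(Ez)$ generates
$\fp^{r+(\nu-1)(p-1)}$. Now \eqref{eq:fibre} gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modules}]
Assume (1), and let $Q$ be a vertex of $U$. As $U$ is not projective, $Q$
contains a subgroup $C$ of order $p$. Let $S$ be the Scott summand for $G/Q$.
By Proposition~\ref{prop:scott}, the set
$\cJ=\{j\geq1:\HH^{2j}(G,S)\neq0\}$ is large.

For $j\in\cJ$, multiplication by $p$ on the nontrivial finite $p$-group
$\HH^{2j}(G,S)$ is neither injective nor surjective. The long exact sequence
of $0\to S\to S\to S/pS\to0$ therefore shows that $\HH^n(G,S/pS)\neq0$ for
$n=2j-1$ and for $n=2j$. By Lemma~\ref{lem:scott},
\[
 K\otimes_{\Fp}\HH^n(G,S/pS)\cong\HH^n(G,K\otimes_{\Zp}S)
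\]
is a direct summand of $\HH^n(G,\End_K(U))\cong\Ext^n_{KG}(U,U)$. Both
assertions now follow from Lemma~\ref{lem:large}, since $\nu\leq a$.

Assume (2), and let $\bar K$ be an algebraic closure of $K$. Simple modules
of group algebras remain semisimple after extension of scalars, so
$\bar K\otimes_KU$ has a nonprojective simple summand $U'$. The space
$\Ext^n_{\bar KG}(U',U')$ is a summand of $\bar K\otimes_K\Ext^n_{KG}(U,U)$.
By a theorem of Puig, the sources of simple modules of $p$-solvable groups
are endo-permutation modules \cite[\S30]{The}. An indecomposable
endo-permutation module of a $p$-group $Q$ with vertex $Q$ has dimension
prime to $p$ \cite[\S28]{The}. So case (1) applies to $U'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Let $\gamma\in\Gamma$ have order $p$, and let $\Gamma\to G$ be a homomorphism
to a finite group under which $\gamma$ has image $u\neq1$. Put
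$C=\langle u\rangle$. Filter $M=\Zp\otimes R(G)$ by letting $M_j$ be the
preimage of $F_j\cK(B\Gamma)$ under
\[
 M\longrightarrow\cK(BG)\longrightarrow\cK(B\Gamma).
\]
By Lemma~\ref{lem:skeletal}, this is a filtered $\psi$-module, and
$M_j/M_{j+1}$ is a subquotient of $\HH^{2j}(\Gamma,\Zp)$. We have
$V_j(G/G)\subseteq M_j$. The inclusion $C\to G$ factors through $\Gamma$, so
$y(u)\in\fp^j$ for all $y\in M_j$ and $j\geq1$. Consequently the elements of
Proposition~\ref{prop:element} still have type $r$ for the new filtration.
By Lemma~\ref{lem:count}, the set
$\{j\geq1:\HH^{2j}(\Gamma,\Zp)\neq0\}$ is large.

In view of Lemma~\ref{lem:large}, it remains to show that
$\HH^n(\Gamma,\Fp)=0$ implies $\HH^n(\Gamma,\Zp)=0$. If the first group
vanishes, then the second is $p$-divisible. Given an $n$-cocycle $f_0$ with
values in $\Zp$, we can then write $f_i=pf_{i+1}+\delta b_i$ for all
$i\geq0$, with cocycles $f_i$ and cochains $b_i$. The series $\sum_ip^ib_i$
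converges pointwise, and its coboundary is $f_0$.
\end{proof}

The next two examples show the limits of these results.

\begin{example}\label{ex:affine}
Let $q=p^\nu$ and $G=\Fq\rtimes\Fq^\times$. A subgroup $C$ of order $p$ has
centraliser $\Fq$, so the notation $\nu$ is consistent. We recall a weight
computation going back to Quillen \cite[\S11]{Qui}. Let $K$ be algebraically
closed of characteristic $p$. For odd $p$,
\[
 \HH^*(\Fq,K)=\Lambda(x_0,\ldots,x_{\nu-1})\otimes K[y_0,\ldots,y_{\nu-1}],
\]
where $x_i$ has degree $1$, $y_i$ has degree $2$, and $\Fq^\times$ acts on
both by the $p^i$-th power of a fixed faithful character. For $p=2$, the ring
is polynomial on the $x_i$.

A nonempty sum of powers of $p$ that is divisible by $q-1$ has at least
$\nu(p-1)$ terms, as one sees by carrying digits cyclically. So a nonconstant
invariant monomial has at least $\nu(p-1)$ factors. For odd $p$, at most
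$\nu$ of them have degree $1$. In both cases its degree is at least
$\nu(2p-3)$. It follows that $\HH^n(G,\Z)$ has no $p$-torsion for
$0<n\leq\nu(2p-3)$. This range contains the first
$\lfloor\nu(2p-3)/(2p-2)\rfloor$ positive multiples of $2(p-1)$, and this
number equals $\nu-1$ when $\nu\leq2p-2$.
\end{example}

\begin{example}\label{ex:sparse}
Keep this notation, with $p\geq5$. Each $y_i$ defines a morphism
$\theta_i[-2]\to K$ in the bounded derived category of $KG$, where $\theta_i$
is a one-dimensional module. Let $Z$ be the tensor product of the cones of
these morphisms for $1\leq i<\nu$. Since the $y_i$ form a regular sequence,
\[
 \HH^*(\Fq,Z)\cong\HH^*(\Fq,K)/(y_1,\ldots,y_{\nu-1}).
\]
This is free of rank $2^\nu$ over $K[y_0]$, and $\Fq^\times$ acts faithfully
on $y_0$. So for every one-dimensional module $\theta$, the degrees $n$ with
$\Hom(\theta,Z[n])\neq0$ lie in at most $2^\nu$ residue classes modulo
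$2(q-1)$. As $Z$ is built from $2^{\nu-1}$ shifted one-dimensional modules,
the degrees with $\Hom(Z,Z[n])\neq0$ lie in at most $2^{2\nu-1}$ classes.

The complex $Z$ is not perfect, since its cohomology over $\Fq$ is unbounded.
In the stable category it is therefore isomorphic to a nonprojective module
$U$, and $\Ext^n_{KG}(U,U)\cong\Hom(Z,Z[n])$ for large $n$. The
selfextensions of $U$, and of each of its summands, occur in a set of degrees
of density at most $4^{\nu-1}/(p^\nu-1)$. This tends to zero as $\nu$ grows.
\end{example}

We close with two questions that our method does not answer.

\begin{question}
Does Theorem~\ref{thm:uniform}(1) hold with $1/4$ in place of $3/32$?
\end{question}

\begin{question}
Let $p$ be a prime. Is there a constant $c>0$, depending only on $p$, such
that every nonprojective simple module of a finite group in characteristic
$p$ has selfextensions in a set of degrees of lower density at least $c$?
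\end{question}

\end{document}
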